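\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Orthogonal expansions as geometric rough processes---a short proof of
the Lyons--Yang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyons and Yang proved that the partial sums of an orthogonal series
$\sum c_nu_n$, together with their area, form a geometric $2$-rough process
whenever $\sum(\log_2(n+1))^2|c_n|^2<\infty$. We give a one-page proof of their
inequality, with constant $36$ in place of $121$. A single weighted sum of
squared dyadic increments dominates both path and area on the whole half line,
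and orthogonality gives its integral exactly. Their second theorem, for systems
with the Hardy property, gets a short independent proof. An explicit example
shows that $(\log_2(n+1))^2$ is exact, so no part of the Menshov--Rademacher
theorem is assumed.
\end{abstract}

\section{Introduction}

\begin{definition}
Let $(\Omega,\mathcal F,\mu)$ be a measure space and $\mathcal V$ a real or
complex Hilbert space. An orthonormal system is a sequence $\{u_n\}_{n\ge0}$ in
$L^2(\Omega;\mathcal V)$ with
$\int_\Omega\langle u_m,u_n\rangle\,d\mu=\delta_{mn}$. Given scalars $\{c_n\}$,
the partial sum process of $\sum c_nu_n$ is
\[
X_n(\omega):=c_0u_0(\omega)+\dots+c_nu_n(\omega),\qquad
n\in\mathbb N=\{0,1,\dots\}.
\]
\end{definition}

\begin{definition}
A positive non-decreasing sequence $\{w(n)\}_{n\ge1}$ is a Weyl multiplier for
a given property if $\sum w(n)|c_n|^2<\infty$ guarantees that property,
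whatever the orthonormal system.
\end{definition}

By the theorem of Menshov \cite{Menshov} and Rademacher \cite{Rademacher},
$(\log_2(n+1))^2$ is a Weyl multiplier for almost everywhere convergence, and
Menshov showed that no sequence of smaller order is one. A.~Lewko and M.~Lewko
\cite{LL} obtained finite $2$-variation of $X$ under the same condition. Lyons
and Yang \cite{LY} then showed that the area of $X$ has finite $1$-variation,
which makes $X$ a geometric $2$-rough process. Theirs is the only proof of this
fact that we know of.

Both \cite{LL} and \cite{LY} estimate separately the process sampled at the
times $2^n$ and its fluctuations between those times. For the area, \cite{LY}
repeats this splitting at the times $2^{2^n}$. Three processes are then in
play, and one needs inequalities comparing the variation and area of a path
with those of its samples. The argument rests on six lemmas, and it takes the
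existence of a limit function from the Menshov--Rademacher theorem.

Our proof makes no such splitting. We give each dyadic interval a weight,
chosen so that the reciprocal weights in the dyadic decomposition of any
interval, however long, add up to at most $4$. One application of the
Cauchy--Schwarz inequality then serves for both the increment and the area.

The tools are known ones. Dyadic decomposition followed by Cauchy--Schwarz,
and the weight $k^2$ on the $k$th dyadic block, are familiar from proofs of the
Menshov--Rademacher theorem. The passage to $2$-variation, through the fact
that disjoint intervals share no dyadic subinterval, is in \cite{LL}. The
bound on the area of a dyadic interval by repeated halving is in \cite{LY}.
Sums of dyadic increments weighted according to length are a standard way to
bound $p$-variation in rough path theory (\cite{HL} and
\cite[Section 4.1]{LQ}). What we add is the choice of weights, here according
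to position, which merges these steps into one pathwise inequality.

\section{Geometric $2$-rough path}

We use the definitions of \cite{LY}, written in terms of increments. Fix a norm
on $\mathcal V\otimes\mathcal V$ with $\|u\otimes v\|\le\|u\|\,\|v\|$, and put
$[u,v]:=u\otimes v-v\otimes u$. Then
\begin{equation}\label{bracket}
\|[u,v]\|\le2\|u\|\,\|v\|\le\|u\|^2+\|v\|^2.
\end{equation}
(If only $\|u\otimes v\|\le K\|u\|\,\|v\|$ is assumed, all bounds on the area
are multiplied by $K$.)

\begin{notation}
An interval is a finite non-empty set of consecutive positive integers. For a
path $\gamma:\mathbb N\to\mathcal V$, write $x_n:=\gamma(n)-\gamma(n-1)$,
$n\ge1$. The increment and the area of $\gamma$ over an interval $J$ are
\[
x_J:=\sum_{n\in J}x_n,\qquad
A_J:=\frac12\sum_{p,q\in J,\ p<q}[x_p,x_q].
\]
Both are taken to be zero for the empty set.
\end{notation}

For $J=\{a+1,\dots,b\}$ these are $\gamma(b)-\gamma(a)$ and the area
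$A(\gamma)(a,b)$ of \cite{LY}.

\begin{definition}
With $\mathcal P$ ranging over the finite families of disjoint intervals, put
\[
\|\gamma\|_{2\text{-var}}^2:=\sup_{\mathcal P}\sum_{J\in\mathcal P}\|x_J\|^2,
\qquad
\|A\|_{1\text{-var}}:=\sup_{\mathcal P}\sum_{J\in\mathcal P}\|A_J\|.
\]
The pair $(\gamma,A)$ is a geometric $2$-rough path if
\[
\|(\gamma,A)\|_{G^{(2)}}^2:=\|\gamma\|_{2\text{-var}}^2+\|A\|_{1\text{-var}}
<\infty .
\]
We write $\mathbf X(\omega)$ for the pair formed from the path
$n\mapsto X_n(\omega)$, and call $\mathbf X$ a geometric $2$-rough process if
$\|\mathbf X\|_{G^{(2)}}<\infty$ almost everywhere.
\end{definition}

The suprema are countable, so $\|\mathbf X\|_{G^{(2)}}$ is measurable. A path
of finite $2$-variation is a Cauchy sequence, so $\sum c_nu_n$ converges
wherever $\|\mathbf X\|_{G^{(2)}}$ is finite. Approximation by paths of bounded
variation is treated in Remark \ref{truncation}.

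\section{Main Result}

The following is the main theorem of \cite{LY}, where the constant is $121$.

\begin{theorem}\label{general}
For every orthonormal system $\{u_n\}$ and all scalars $\{c_n\}$,
\begin{equation}\label{main}
\int_\Omega\|\mathbf X\|_{G^{(2)}}^2\,d\mu
\le36\sum_{n=0}^\infty(\log_2(n+1))^2|c_n|^2 .
\end{equation}
In particular, $\mathbf X$ is a geometric $2$-rough process when the series on
the right converges. This conclusion fails if $(\log_2(n+1))^2$ is replaced by
any non-negative sequence which is $o((\log_2(n+1))^2)$.
\end{theorem}

One logarithm can be saved for systems that satisfy a maximal inequality.

\begin{definition}
The system $\{u_n\}$ has the Hardy property with constant $C$ if, for all
$\{a_n\}\in\ell^2$,
\[
\int_\Omega\sup_{i\le j}\Big\|\sum_{n=i}^ja_nu_n\Big\|^2d\mu
\le C\sum_{n=0}^\infty|a_n|^2 .
\]
\end{definition}

\begin{theorem}\label{hardy}
If $\{u_n\}$ has the Hardy property with constant $C$, and
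$\sum\log_2(n+1)|c_n|^2<\infty$, then $\mathbf X$ is a geometric $2$-rough
process and
\[
\int_\Omega\|\mathbf X\|_{G^{(2)}}^2\,d\mu
\le(1+5C)\sum_{n=0}^\infty\log_2(n+1)|c_n|^2 .
\]
\end{theorem}

In \cite{LY} the constant is $604+26C$, and the proof uses Theorem
\ref{general} and two further decomposition lemmas. The trigonometric system
has the Hardy property by the Carleson--Hunt theorem \cite{Carleson,Hunt}, so
Theorem \ref{hardy} covers Fourier series. We do not revisit the other results
of \cite{LY} on Fourier series and logarithmic Sobolev spaces.

\section{Proof of Theorem \ref{general} and Theorem \ref{hardy}}

\begin{definition}
The $k$th block is $B_k:=\{2^{k-1},\dots,2^k-1\}$, $k\ge1$. The dyadic
intervals are the blocks and the intervals obtained from them by repeated
halving. The left and right halves of a dyadic interval $I$ with $|I|>1$ are
written $I^-$ and $I^+$, and $I$ is called their parent.
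\end{definition}

Two dyadic intervals are nested or disjoint. An integer $n\in B_k$ lies in
exactly $k$ dyadic intervals, and since $k\le\log_2n+1$,
\begin{equation}\label{logs}
k\le2\log_2(n+1),\qquad 2k-1\le3\log_2(n+1)\qquad(n\in B_k).
\end{equation}

\begin{notation}
Give a dyadic interval $I$ the weight
\[
\lambda(I):=\begin{cases}k^2&\text{if }I=B_k,\\
k&\text{if }I\subsetneq B_k.\end{cases}
\]
For a path $\gamma$ and a set $J\subseteq\mathbb N$, put
\[
Q(J):=\sum_{I\subseteq J,\ I\text{ dyadic}}\lambda(I)\|x_I\|^2 .
\]
\end{notation}

\begin{lemma}\label{control}
For every path and every interval $J$, we have $\|x_J\|^2\le4Q(J)$ and
$\|A_J\|\le2Q(J)$.
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_r$ be the maximal dyadic subintervals of $J$, from left to
right. They partition $J$; call them the pieces. We claim that
\begin{equation}\label{reciprocal}
\sum_{i=1}^r\frac1{\lambda(I_i)}\le4 .
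\end{equation}
The pieces that are blocks contribute at most $\sum k^{-2}\le2$. Any other
piece has a parent. By maximality this parent is not contained in $J$, so it
contains one of the two integers adjacent to $J$, and it is not the parent of a
second piece. An integer in $B_k$ lies in at most $k$ parents, and the
corresponding pieces have weight $k$. So each of the two adjacent integers
accounts for at most $1$, which proves \eqref{reciprocal}.

Write $Q(J)=Q'+Q''$, where $Q'$ is the contribution of the pieces. By
\eqref{reciprocal} and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\|x_J\|^2\le\Big(\sum_{i=1}^r\|x_{I_i}\|\Big)^2\le4Q'\le4Q(J).
\end{equation}
Two points $p<q$ of $J$ either lie in different pieces, or else satisfy
$p\in I^-$, $q\in I^+$ for exactly one dyadic $I\subseteq J$, namely the
smallest containing both. Hence
\[
2A_J=\sum_{i<j}[x_{I_i},x_{I_j}]
+\sum_{\substack{I\subseteq J\text{ dyadic}\\|I|>1}}[x_{I^-},x_{I^+}].
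\]
By \eqref{bracket} and \eqref{CS}, the first sum has norm at most
$2\sum_{i<j}\|x_{I_i}\|\,\|x_{I_j}\|\le4Q'$. The halves in the second sum are
the non-maximal dyadic subintervals of $J$, each occurring once. By
\eqref{bracket} and $\lambda\ge1$, that sum has norm at most $Q''$. Thus
$2\|A_J\|\le4Q(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $x_n=c_nu_n(\omega)$. Disjoint intervals have no dyadic subinterval in
common, so $\sum_{J\in\mathcal P}Q(J)\le Q(\mathbb N)$ for every $\mathcal P$.
Lemma \ref{control} therefore gives
$\|\mathbf X\|_{G^{(2)}}^2\le6Q(\mathbb N)$ at every $\omega$. By
orthonormality, $\int_\Omega\|x_I\|^2d\mu=\sum_{n\in I}|c_n|^2$. The dyadic
intervals containing a given $n\in B_k$ have total weight
$k^2+(k-1)k=k(2k-1)$. So, by \eqref{logs},
\[
\int_\Omega Q(\mathbb N)\,d\mu
=\sum_{k\ge1}k(2k-1)\sum_{n\in B_k}|c_n|^2
\le6\sum_{n\ge1}(\log_2(n+1))^2|c_n|^2 .
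\]
This proves \eqref{main}. The last assertion of the theorem is Example
\ref{exact} below.
\end{proof}

\begin{remark}\label{truncation}
If $Q(\mathbb N)<\infty$, the stopped paths $n\mapsto\gamma(\min(n,N))$, with
their areas, converge to $(\gamma,A)$ in $\|\cdot\|_{G^{(2)}}$. Indeed, let
$J'=J\cap[1,N]$ and $J''=J\setminus J'$. The errors in increment and area over
$J$ are $x_{J''}$ and $A_{J''}+\frac12[x_{J'},x_{J''}]$, and the bracket is
non-zero for at most one $J\in\mathcal P$. By Lemma \ref{control}, the squared
distance is at most $6Q_N+4\sqrt{Q(\mathbb N)Q_N}$, where
$Q_N:=Q(\{n:n>N\})\to0$.
\end{remark}

For Theorem \ref{hardy} we bound the rough path norm by a sum of squared
maximal functions, as is done for the $2$-variation of a finite sum in
\cite{LL}. To treat the whole half line at once, we join the blocks into a
single binary tree by means of the tails of the series. (In \cite{LL}, tails
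are used to estimate the lacunary partial sums.)

\medskip

\begin{proof}[Proof of Theorem \ref{hardy}]
Let $\mathcal T$ consist of the dyadic intervals and the tails
$T_k:=\{n:n\ge2^{k-1}\}$, $k\ge1$, and set $T_k^-:=B_k$, $T_k^+:=T_{k+1}$. This
is a binary tree with root $T_1$, in which each $n\in B_k$ lies in $2k-1$
members other than the root. With $x_n=c_nu_n(\omega)$, let $M(I)$ be the
supremum of $\|x_J\|$ over the intervals $J\subseteq I$.

Each pair $1\le p<q$ satisfies $p\in I^-$, $q\in I^+$ for exactly one
$I\in\mathcal T$. So for every interval $J$, with $I$ running over the members
of $\mathcal T$ that are not singletons,
\begin{align*}
\|x_J\|^2&=\sum_{n\in J}\|x_n\|^2
+2\operatorname{Re}\sum_I\langle x_{J\cap I^-},x_{J\cap I^+}\rangle,\\
A_J&=\frac12\sum_I[x_{J\cap I^-},x_{J\cap I^+}].
\end{align*}
The terms indexed by $I$ vanish unless $J$ meets both $I^-$ and $I^+$. In that
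case $J$ contains the last point of $I^-$, and at most one member of a disjoint
family $\mathcal P$ does so. Therefore
\[
\|\mathbf X\|_{G^{(2)}}^2
\le\sum_{n\ge1}\|x_n\|^2+3\sum_IM(I^-)M(I^+)
\le\sum_{n\ge1}\|x_n\|^2+\frac32\sum_{I\in\mathcal T\setminus\{T_1\}}M(I)^2 .
\]
The Hardy property, applied to $a_n=c_n1_I(n)$, gives
$\int_\Omega M(I)^2d\mu\le C\sum_{n\in I}|c_n|^2$. Hence
\[
\int_\Omega\|\mathbf X\|_{G^{(2)}}^2\,d\mu
\le\sum_{k\ge1}\Big(1+\frac32C(2k-1)\Big)\sum_{n\in B_k}|c_n|^2,
\]
and \eqref{logs} completes the proof.
\end{proof}

\section{Example showing that the Weyl multiplier is exact}

In \cite{LY}, exactness is obtained by quoting Menshov's divergence theorem
\cite{Menshov}. The same citation would do here, but we include a proof for
completeness and claim no novelty for it. It follows the classical scheme of
gluing independent finite systems built from a Hilbert matrix (see \cite{KS},
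and \cite{Solodov} for a related construction). We use a trigonometric form of
that matrix, which is already orthogonal.

\begin{lemma}\label{matrix}
For $N\ge2$ there is a real orthogonal $N\times N$ matrix $H^N$ such that, for
each column $m$, some interval $J\subseteq\{1,\dots,N\}$ satisfies
$|\sum_{j\in J}H^N_{jm}|\ge\pi^{-1}\ln N$.
\end{lemma}

\begin{proof}
For $1\le j,m\le N$, put $\phi:=\pi(j-m-\frac12)/N$ and
$H^N_{jm}:=1/(N\sin\phi)$. Since $e^{2iN\phi}=-1$,
\[
\sum_{r=0}^{N-1}\frac{e^{2\pi ijr/N}}{\sqrt N}\cdot
\frac{e^{-2\pi ir(m+1/2)/N}}{\sqrt N}
=\frac{2}{N(1-e^{2i\phi})}=ie^{-i\phi}H^N_{jm}.
\]
The left side is the $(j,m)$ entry of a product of two unitary matrices. The
factor $ie^{-i\phi}$ is a unimodular function of $j$ times a unimodular
function of $m$. So the real matrix $H^N$ is orthogonal.

As $0<|\phi|<\pi$, the entry $H^N_{jm}$ has the sign of $j-m-\frac12$ and
modulus at least $1/(\pi|j-m-\frac12|)$. Let $J$ be the larger of
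$\{1,\dots,m\}$ and $\{m+1,\dots,N\}$, so that $|J|\ge N/2$. Then
\[
\Big|\sum_{j\in J}H^N_{jm}\Big|\ge\frac1\pi\sum_{r=1}^{|J|}\frac1{r-\frac12}
\ge\frac1\pi\ln(2|J|+1)\ge\frac1\pi\ln N,
\]
as required.
\end{proof}

\begin{example}[Menshov]\label{exact}
Let $0\le w(n)=o((\log_2(n+1))^2)$. There are a real orthonormal system
$\{u_n\}$ on a probability space and coefficients with
$\sum w(n)|c_n|^2<\infty$ such that $\sum c_nu_n$ diverges at every point. In
particular, $\|\mathbf X\|_{G^{(2)}}=\infty$ everywhere.
\end{example}

\begin{proof}
Choose integers $N_s\ge2$, $s\ge1$, such that $N_{s+1}\ge2N_s$ and
$w(n)\le2^{-s}(\ln N_s)^2$ for $N_s<n\le2N_s$. Let $m_s$ be uniform on
$\{1,\dots,N_s\}$ and $\varepsilon_s$ uniform on $\{-1,1\}$, all independent.
For $1\le j\le N_s$, set
\[
u_{N_s+j}:=\varepsilon_s\sqrt{N_s}\,H^{N_s}_{jm_s},\qquad
c_{N_s+j}:=\frac1{\sqrt{N_s}\,\ln N_s}.
\]
For the remaining $n$, let $c_n=0$ and let the $u_n$ be further independent
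uniform signs. Functions with the same $s$ are orthonormal by Lemma
\ref{matrix}, and any other two of the $u_n$ are independent with mean zero. So
the system is orthonormal, and $\sum w(n)|c_n|^2\le\sum_s2^{-s}<\infty$. At
every point and for every $s$, Lemma \ref{matrix} provides an interval
$J\subseteq\{N_s+1,\dots,2N_s\}$ with $|\sum_{n\in J}c_nu_n|\ge1/\pi$. Hence
the partial sums are nowhere Cauchy.
\end{proof}

\end{document}
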